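\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\mcH{\mathcal H}
\newcommand\mcM{\mathcal M}
\newcommand\mcC{\mathcal C}
\newcommand\mcU{\mathcal U}
\newcommand\g{\mathfrak g}
\newcommand\eps{\varepsilon}
\newcommand\wt{\widetilde}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Infinitely many gaps on cyclic coverings]
{Infinitely many gaps in the differential forms spectrum on cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the $\Z$-covering of a closed manifold $M^{n+1}$ defined by a
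hypersurface $\Sigma$. The Hodge-de Rham operator of $X$ is known to have no
spectral gap if $M$ is oriented and $\Sigma$ has non-zero signature. We prove
that in every other case its essential spectrum has infinitely many gaps for a
generic continuous periodic metric, and for a generic H\"older metric of small
exponent. In particular, smooth periodic metrics with arbitrarily many gaps are
then dense for the uniform topology. In degrees $p\notin\{n/2,n/2+1\}$ no
topological hypothesis is needed, and every H\"older exponent below $1/2$ is
allowed.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a periodic elliptic operator is a union of bands. In dimension
at least two these bands tend to overlap at high energy, and the usual
constructions separate only finitely many of them. We show here how to open
infinitely many gaps for the Hodge-de Rham operator, in all degrees at once.

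Throughout, $M$ is a closed connected manifold of dimension $n+1\ge2$, and
$\Sigma\subset M$ is a closed connected two-sided hypersurface with connected
complement. We denote by $X\to M$ the associated $\Z$-covering. For a metric $g$
on $M$, let $\Delta_g$ be the Hodge-de Rham operator of the lifted metric on
forms of all degrees, and $\Delta'_g$ its restriction to the degrees
$p\notin\{n/2,n/2+1\}$. Their spectra are purely essential. A \emph{gap} is a
bounded component of the complement of the spectrum in $\R$.

We call $\Sigma$ \emph{neutral} unless it is orientable, of dimension divisible
by four and of non-zero signature. The following obstruction comes from
G.~Carron's work \cite{Car}; see \cite[Theorem~A]{ACP}.

\begin{theo}\label{thmA}
If $M$ is orientable and $\Sigma$ is not neutral, then
$\spec\Delta_g=[0,\infty[$ for every smooth metric $g$.
\end{theo}

In the other direction, C.~Ann\'e, G.~Carron and O.~Post \cite[Theorem~B]{ACP}
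construct, for each $N$, a metric such that $\Delta'_g$ has at least $N$ gaps.
They obtain the same for $\Delta_g$ if $n$ is odd or $H^{n/2}(\Sigma)=0$, and ask
for a necessary and sufficient condition. Their metrics collapse $\Sigma$ to a
point as $N\to\infty$. We will see that a single metric can have infinitely many
gaps, that no collapse is needed, and that Theorem~\ref{thmA} is the only
obstruction.

For $0\le\gamma<1$, let $\mcM^\gamma$ be the space of Riemannian metrics on $M$
which are $C^\gamma$-limits of smooth ones. It is an open subset of a Banach
space, and $\mcM^0$ consists of all continuous metrics. Put
\[
 \gamma_n=1/2\quad\text{for $n$ odd},\qquad
 \gamma_n=10^{-5}/n\quad\text{for $n$ even}.
\]

\begin{theo}\label{thmB}
Let $0\le\gamma<\gamma_n$. The following are equivalent:
\begin{enumerate}
\item[(a)] $M$ is non-orientable or $\Sigma$ is neutral;
\item[(b)] $\spec\Delta_g\ne[0,\infty[$ for some continuous metric $g$;
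\item[(c)] the metrics for which $\Delta_g$ has infinitely many gaps form a dense
$G_\delta$-subset of $\mcM^\gamma$.
\end{enumerate}
For $\Delta'_g$, assertion {\rm(c)} holds for all $M$ and $\Sigma$ and all
$0\le\gamma<1/2$.
\end{theo}

The perturbation can be confined to a neighbourhood of the hypersurface.

\begin{theo}\label{thmC}
Let $\Sigma$ be neutral, let $\mcU$ be a neighbourhood of $\Sigma$, and let
$\gamma<\gamma_n$. Every smooth metric $g$ is a $C^\gamma$-limit of metrics which
equal $g$ outside $\mcU$, are smooth on $M\setminus\Sigma$, and whose Hodge-de
Rham operator on $X$ has infinitely many gaps. For each $N$, it is also a
$C^\gamma$-limit of smooth metrics which equal $g$ outside $\mcU$ and give at
least $N$ gaps. For $\Delta'$ the same holds for any $\Sigma$ and any
$\gamma<1/2$.
\end{theo}

Both results come from a statement at one large frequency $k$. Let
\[
 I_k=[k,\,k+k^{-25/24}].
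\]
In Section~\ref{sec:geo} we define a dense class of smooth metrics, called
\emph{adapted}, which are warped products on a collar $\mcC$ of $\Sigma$.

\begin{theo}\label{thmD}
Let $g$ be adapted, $\Sigma$ neutral and $\gamma<\gamma_n$. There are smooth
metrics $g_k$, equal to $g$ outside $\mcC$, such that $g_k\to g$ in $C^\gamma$
and
\[
 \bigl|\{\lambda\in I_k\,;\ \lambda^2\in\spec\Delta_{g_k}\}\bigr|=o(|I_k|)
 \qquad(k\to\infty).
\]
For $\Delta'$ the same holds for any $\Sigma$ and any $\gamma<1/2$.
\end{theo}

\subsection*{Remarks}
For functions, metrics with any finite number of gaps were constructed by O.~Post
\cite{P}, and on arbitrary non-compact coverings by R.~Schoen and H.~Tran
\cite{ST}. The latter authors ask about a Riemannian analogue of the
Bethe-Sommerfeld conjecture, which L.~Parnovski \cite{Par} proved for smooth
potentials. Theorem~\ref{thmB} shows that the number of gaps need not be finite
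on cyclic coverings with H\"older metrics. The closest result on infinitely many
gaps is that of H.~Ammari, Y.~Gao and J.~Qiu \cite{AGQ}. It concerns
divergence-form operators in the plane with bounded measurable coefficients,
generic for the $L^1$-distance. The use of Baire's theorem for such questions
goes back at least to B.~Simon \cite{Sim}.

Our metrics with infinitely many gaps are only shown to be H\"older continuous
along $\Sigma$. We do not decide whether condition (a) always gives such a metric
which is smooth everywhere, and we do not claim that $\gamma_n$ is optimal.

The proof places in the collar a mirror for waves of frequency $k$. Outside the
middle degree, a small oscillation of the warping function is enough. This is the
chirped mirror of optics \cite{SFSK}; parametric resonance with H\"older
coefficients is used in a similar way in \cite{CDS,CZ}. In the middle degree a
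warping function has no effect on the harmonic forms of $\Sigma$, and too little
on its eigenforms with eigenvalue below $k$. These eigenforms are present even
when $H^{n/2}(\Sigma)=0$, and they are the main difficulty. We amplify the effect
of the warping on them by means of anisotropic layers. This combines quarter-wave
stacks \cite{BW} with the averaging of Hamiltonians by pulses \cite{HW}. The
signature enters only when the harmonic forms have to be reflected.

Section~\ref{sec:geo} fixes the geometric setting, and Section~\ref{sec:op}
describes the eigenvalue equation on the collar. Warped products are treated in
Section~\ref{sec:warp}. The mirror for the middle degree is built in
Section~\ref{sec:limit} and analysed in Section~\ref{sec:mid}. The theorems are
proved in Section~\ref{sec:cov}.

\section{The geometric set-up}\label{sec:geo}

\subsection{Continuous metrics}
The space of $L^2$-forms on $X$ and the maximal domain of $d$ are the same for
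all continuous periodic metrics. Let $L_p=d^*d$ be the operator associated to the
closed form $\|d\varphi\|_g^2$ on $p$-forms, and put $\Delta_g=d^*d+dd^*$. For
smooth $g$ this is the usual operator. Its non-zero spectrum on $p$-forms is the
union of the non-zero spectra of $L_p$ and $L_{p-1}$. The spectrum is unbounded.
It is purely essential, because the translates of an $L^2$-form tend weakly to
zero.

By the Lax-Milgram lemma, $(1+L_p)^{-1}$ depends continuously in norm on
$g\in\mcM^0$. Conjugating by the square root of the endomorphism which compares
the scalar product with a fixed one, we obtain a norm-continuous family of
self-adjoint operators. Hence the positive spectrum is upper and lower
semicontinuous in $g$. In particular, the conditions
\begin{equation}\label{open}
 \text{``$\spec\Delta_g\not\supset[E,\infty[$''}\qquad\text{and}\qquad
 \text{``$\Delta_g$ has at least $N$ gaps in $]0,\infty[$''}
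\end{equation}
are open in $\mcM^0$, where only gaps with positive end points are counted. The
same holds for $\Delta'_g$.

\subsection{Adapted metrics}
A smooth metric is \emph{adapted} if it has the form $dt^2+\rho_0(t)^2h$ on a
collar $\mcC=[-8\delta,8\delta]\times\Sigma$, where $\rho_0=1$ for $t\ge-\delta$
and where $\rho_0$ takes constant values $r_0<r_1<r_2$ on three intervals
$B_0,B_1,B_2\subset{]}{-}8\delta,-\delta[$ of positive length.

\begin{lem}\label{adapt}
For $\gamma<1$, every smooth metric is a $C^\gamma$-limit of adapted metrics which
agree with it outside arbitrarily small neighbourhoods of $\Sigma$ containing
their collars.
\end{lem}

\begin{proof}
Write $g=dt^2+h_t$ in Fermi coordinates. Replace $h_t$ by $h=h_0$ for
$|t|\le9\delta$, and interpolate on $9\delta\le|t|\le10\delta$. The change is
$O(\delta)$ in $C^0$ and $O(1)$ in $C^1$, hence $O(\delta^{1-\gamma})$ in
$C^\gamma$. Then choose $\rho_0-1$ compactly supported and small in $C^1$.
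\end{proof}

We fix an adapted metric and a number $0<\eps<1/2$, and put
\[
 a=k^{-\eps}.
\]
From now on $k$ is large. Constants may depend on the adapted metric and on
$\eps$, but not on $k$, on $t$ or on $\lambda\in I_k$. For a tensor field on
$\Sigma$, the notation $O(\cdot)$ also applies to each derivative along $\Sigma$.

\subsection{The warped part of the metric}
Let $y_0=r_0/r_1$. On $B_i$, $i=1,2$, fix a compactly supported smooth function
$\xi$ equal to $1$ on the middle half. Fix also a smooth non-decreasing function
$\xi_1$ equal to $0$ on the first third and to $1$ on the last third. Define
$\rho$ on $B_i$ by
\begin{equation}\label{chirp}
 \rho=r_i\exp(a\,\xi\cos\phi),\qquad \phi'=2k\sqrt{1-y_0k^{-\xi_1}},
\end{equation}
and put $\rho=\rho_0$ elsewhere. Then $\rho-\rho_0=O(k^{\gamma-\eps})$ in
$C^\gamma$.

For the results on $\Delta'$ we take $g_k=dt^2+\rho^2h$ on $\mcC$. For the middle
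degree, this metric will be modified once more in Section~\ref{sec:limit}, in the
region $t>-\delta$.

\section{Description of the eigenvalue equation on the collar}\label{sec:op}

Consider a metric $dt^2+h_t$ on $\mcC$. Let $\ip\cdot\cdot$ and $|\cdot|$ be the
scalar product and the norm of $L^2(\Sigma,h)$, and let $d_0$, $d_0^*$, $\Delta_0$
be the operators of $(\Sigma,h)$. The scalar product of $h_t$ is
$\ip{G\,\cdot}{\cdot}$ for a positive field of endomorphisms $G=G_t$.

Let $\varphi=\alpha+dt\wedge\beta$ be a $p$-form with
$d^*d\varphi=\lambda^2\varphi$, $\lambda>0$. Put
$\varpi=\lambda^{-1}G(\alpha'-d_0\beta)$. Varying $\beta$ in
$\|d\varphi\|^2-\lambda^2\|\varphi\|^2$ gives $\lambda G\beta=-d_0^*\varpi$.
Varying $\alpha$ as well, we obtain
\begin{equation}\label{system}
 \alpha'=(\lambda G^{-1}-\lambda^{-1}d_0G^{-1}d_0^*)\varpi,\qquad
 \varpi'=-(\lambda G-\lambda^{-1}d_0^*Gd_0)\alpha .
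\end{equation}
Both operators are symmetric, so the \emph{current}
\[
 J(\varphi)=\operatorname{Re}\ip{i\alpha}{\varpi}
\]
does not depend on $t$. We will see in Section~\ref{sec:cov} that it is the slope
of a band.

Fix a constant $C_0$. A family $(\varphi_j)$ of at most $C_0k^{n+1}$ smooth
solutions on $(\mcC,g_k)$, with frequencies $\lambda_j\in I_k$, is called
\emph{admissible} if both $(\varphi_j)$ and $(\lambda_j^{-1}d\varphi_j)$ satisfy
Bessel's inequality in $L^2(\mcC,g_k)$. In particular, all these forms have norm
at most $1$. Our aim is to prove, uniformly over admissible families, that
\begin{equation}\label{aim}
 \sum_j|J(\varphi_j)|=o(|I_k|).
\end{equation}

\subsection{Warped products}
Where $h_t=\rho^2h$, we have $G=\rho^{w}$ on $p$-forms, with $w=n-2p$. Expand
$\alpha$ and $\varpi$ in an orthonormal basis of eigenforms of $\Delta_0$, each
co-closed or exact. Their coefficients $u,v$ along a co-closed eigenform with
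eigenvalue $\nu$ satisfy
\begin{equation}\label{mode}
 u'=\lambda\rho^{-w}v,\qquad
 v'=-\lambda\rho^{w}\Bigl(1-\frac{\nu}{\lambda^2\rho^2}\Bigr)u .
\end{equation}
Along an exact eigenform, $(v,-u)$ satisfies the same system with $-w$ in place
of $w$. The current is the sum of the quantities $\operatorname{Re}(iu\bar v)$.
Each of them is constant on any interval where the metric is a warped product.

\subsection{The middle degree}\label{sub:mid}
Suppose that $n=2q$ and $p=q$. We lift all forms to the orientation double cover
$\hat\Sigma$, which is disconnected if $\Sigma$ is orientable, and keep the same
notation there. Complex $q$-forms on $\hat\Sigma$ are the sections of a bundle
$V\to\Sigma$. On them $\tau=i^q*$ is a self-adjoint involution, and
$Q=d_0^*d_0-d_0d_0^*$ satisfies
\[
 \tau\Delta_0=\Delta_0\tau,\qquad \tau Q=-Q\tau,\qquad
 Q\Delta_0=\Delta_0Q,\qquad Q^2=\Delta_0^2 .
\]
The Hodge star of $h_t$ is $*G$, and it has the same square as $*$. Thus
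$*G=G^{-1}*$, and $\tau$ conjugates the two operators in parentheses in
\eqref{system} into each other. Hence $\psi=\alpha-i\tau\varpi$ satisfies
\begin{equation}\label{curl}
 \psi'=i\tau(\lambda G-\lambda^{-1}d_0^*Gd_0)\psi,\qquad
 \ip{\tau\psi}{\psi}=4J(\varphi).
\end{equation}
For the second identity, note that $\alpha$ and $\varpi$ are even under the
covering involution, whereas $\tau\alpha$ and $\tau\varpi$ are odd. For an
admissible family and any $L^2$-function $f$ of $t$ with values in
$L^2(\Sigma,V)$, we have
\begin{equation}\label{bessel}
 \sum_j\Bigl|\int\ip{\psi_j}{f}\,dt\Bigr|^2\le C\int|f|^2dt .
\end{equation}

\section{Asymptotic estimates on the warped part}\label{sec:warp}

The following standard estimate will be used three times.

\begin{lem}\label{hyp}
Let $A$ be a bounded self-adjoint operator on a real or complex Hilbert space,
with $A^2\ge\Gamma^2$, $\Gamma>0$. If $|x'-Ax|\le\frac18\Gamma|x|+F$ on
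$[t_0-\ell,t_0+\ell]$, with $F$ constant, then
\[
 |x(t_0)|\le4e^{-\Gamma\ell/2}\sup|x|+4F/\Gamma .
\]
\end{lem}

\begin{proof}
Take $t_0=0$. Apply Duhamel's formula from the left end point on the negative
subspace of $A$, and from the right end point on the positive one. This gives
\[
 |x(t)|\le2e^{-\Gamma(\ell-|t|)}\sup|x|
 +\int_{-\ell}^{\ell}e^{-\Gamma|t-t'|}\bigl(\tfrac18\Gamma|x(t')|+F\bigr)dt'.
\]
So $m=\sup e^{-\Gamma|t|/2}|x(t)|$ satisfies
$m\le2e^{-\Gamma\ell/2}\sup|x|+m/2+2F/\Gamma$.
\end{proof}

\begin{lem}\label{bragg}
Let $w$ be an integer with $|w|\le n$, and let $\nu\ge0$. Suppose that $w\ne0$ or
that $\nu\ge k^{1+3\eps}$. Then every solution of \eqref{mode} with
$\lambda\in I_k$ satisfies, uniformly in $\nu$,
\[
 |\operatorname{Re}(iu\bar v)|\le O(k^{-\infty})
 \int_{-8\delta}^{-\delta}(|u|^2+|v|^2)\,dt .
\]
\end{lem}

\begin{proof}
It is enough to prove this bound for $|u|^2+|v|^2$ at a point $t_0$ which does not
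depend on the solution. We may therefore assume that $u$ and $v$ are real.

If $\nu\ge r_0r_1k^2$, then on $B_0$ both $u$ and $v$ solve $f''=\kappa^2f$ with a
constant $\kappa\ge k/C$. The bound at the midpoint $t_0$ of $B_0$ follows from
$f(t_0+t)+f(t_0-t)=2f(t_0)\cosh\kappa t$.

Now let $\nu\le r_0r_1k^2$. For $i\in\{1,2\}$ put
\[
 y=\frac{\nu}{k^2r_i^2}\le y_0,\qquad c=w+\frac{y}{1-y},\qquad
 \Gamma=\tfrac12ka|c|\sqrt{1-y},\qquad \ell=\frac{a}{\log^2k}.
\]
If $w\neq0$, the two values of $c$ cannot both vanish. By compactness we can then
choose $i$ so that $|c|\ge1/C$. If $w=0$ we take $i=1$, and $c\ge y$. In both
cases $y\le C|c|$, and the hypothesis implies that $\Gamma\ell$ is at least a
positive power of $k$.

Choose $t_0$ in the middle third of $B_i$ with
$y_0k^{-\xi_1(t_0)}=\max(y,y_0/k)$. For $|t-t_0|\le\ell$ we have
$y_0k^{-\xi_1}=y+O(ya/\log k+1/k)$, so that
\[
 \phi'=2k\sqrt{1-y}+o(\Gamma).
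\]
Put $\wt y=\nu/(\lambda\rho)^2$, $\kappa=\lambda\sqrt{1-\wt y}$ and
$D=\rho^w\sqrt{1-\wt y}$. Then $u'=\kappa v/D$ and $v'=-\kappa Du$. Hence
$x=e^{-i\phi/2}(D^{1/2}u-iD^{-1/2}v)$ satisfies
\[
 x'=i\Bigl(\kappa-\frac{\phi'}2\Bigr)x+\frac{D'}{2D}e^{-i\phi}\bar x .
\]
By \eqref{chirp}, with $\pm$ the sign of $c$,
\[
 \kappa-\frac{\phi'}2=\frac{kay}{\sqrt{1-y}}\cos\phi+o(\Gamma),\qquad
 \frac{D'}{2D}=\Bigl(w+\frac{\wt y}{1-\wt y}\Bigr)\frac{\rho'}{2\rho}
 =\mp2\Gamma\sin\phi+o(\Gamma).
\]
Thus $x'=\pm i\Gamma\bar x+\Gamma\,\Omega'(\phi)x+o(\Gamma)|x|$, where $\Omega$ is
a trigonometric polynomial of degree two whose coefficients are uniformly bounded
real-linear maps of $\C$. Since $\Gamma/k=O(a)$, the function
\[
 \wt x=x-\frac{\Gamma}{2k\sqrt{1-y}}\,\Omega(\phi)x
\]
is comparable to $x$ and satisfies
$\wt x'=\pm i\Gamma\overline{\wt x}+o(\Gamma)|\wt x|$. The map $x\mapsto i\bar x$
is an orthogonal reflection of $\R^2$, so Lemma~\ref{hyp} gives
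$|x(t_0)|\le O(k^{-\infty})\sup|x|$. Finally, $|(u,v)'|\le Ck|(u,v)|$ implies
$\sup|x|^2\le Ck\int(u^2+v^2)\,dt$.
\end{proof}

Summing over the transversal eigenforms and over the family, we obtain:

\begin{cor}\label{nonmid}
If $p\ne n/2$, then $\sum_j|J(\varphi_j)|=O(k^{-\infty})$ for admissible families.
This remains true after any change of $h_t$ in the region $t>-\delta$.
\end{cor}

\section{The limit problem in the middle degree}\label{sec:limit}

In this section and the next, $n=2q$ and $\Sigma$ is neutral. We set
\[
 \eps=\frac1{20000\,n},\qquad z=k^{1/12},\qquad\text{so that}\quad
 |I_k|=k^{-1}z^{-1/2}\quad\text{and}\quad z^{-1/2}=o(a).
\]

\subsection{Anisotropic layers}
The \emph{propagator} of a family of metrics $h_t$ on an interval is the solution
of $U'=ik\tau G_tU$ which equals $1$ at the left end point. It is a field of
endomorphisms of $V$ with $U^*\tau U=\tau$.

An endomorphism $S$ of $T^*\Sigma$ extends to $q$-forms as a derivation $\hat S$.
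If $S$ is symmetric and traceless, then $\hat S$ is symmetric and anticommutes with
$\tau$. Let $\g_x$ be the real Lie algebra generated by $i\tau$ and these $\hat S$
at the point $x$. These algebras form a subbundle $\g$ of the bundle
$\mathfrak u(V,\tau)$ of infinitesimal isometries of the Hermitian form $\tau$.

\begin{lem}\label{lie}
The algebra $\g_x$ contains $\hat S$ for every real traceless $S$. It contains
$i\tau Z$ for every real symmetric endomorphism $Z$ of $\Lambda^qT_x^*\Sigma$ with
$\tr(*Z)=0$. It is generated as an ideal by the $\hat S$ with $S$ symmetric and
traceless.
\end{lem}

\begin{proof}
The first assertion holds because the symmetric traceless matrices generate
$\mathfrak{sl}_n(\R)$. Write $V_x=W\oplus W$ with $W=\Lambda^q\C^n$ and
$\tau=i^q(*,-*)$. The complex span of $\g_x$ is
\[
 \{(A,A)\,;\,A\in\g_0\}\oplus\{(A,-A)\,;\,A\in\g_1\},
\]
where $\g_0\supset\mathfrak{sl}_n(\C)$, $*\in\g_1$, $[\g_0,\g_1]\subset\g_1$ and
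$[\g_1,\g_1]\subset\g_0$.

Let $B$ be the wedge pairing on $W$, and put $R_v=B(v,\cdot)v$. In the standard
basis, $*=\sum_I\pm R_{e_I}$. The summands are weight vectors for the diagonal
matrices in $\mathfrak{sl}_n$, with distinct non-zero weights. So each of them
lies in $\g_1$. The weights being non-zero, $\tau$ lies in the complex ideal
generated by the $\hat S$, which proves the last assertion.

By $SL_n(\C)$-invariance, $R_v\in\g_1$ for all decomposable $v$. Now
\[
 [R_v,R_{v'}]=B(v,v')\bigl(B(v',\cdot)v-(-1)^qB(v,\cdot)v'\bigr),
\]
and $B(v,v')\ne0$ for a dense set of decomposable pairs. Hence $\g_0$ contains
$\mathfrak{sp}(W,B)$ if $q$ is odd, and $\mathfrak{so}(W,B)$ if $q$ is even. In
both cases, the traceless $A$ for which $B(A\cdot,\cdot)$ is symmetric form an
irreducible module of this algebra. The module contains $*$ and $*Z$, so
$*Z\in\g_1$. Thus $i\tau Z$ lies in the complex span of $\g_x$. It also lies in the
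real form $\mathfrak u(V_x,\tau)$ of $\operatorname{End}V_x$, and hence in $\g_x$.
\end{proof}

\begin{lem}\label{layers}
Let $A=O(1)$ be a section of $\g$. There is a piecewise constant family
$h_t=h+O(a)$, with $O(1/a)$ pieces and of total length $O(1/(ak))$, whose
propagator is $O(1)$ throughout and equals $e^A$ at the right end point.
\end{lem}

\begin{proof}
The metric $h$ on an interval of length $\phi/k$ gives $e^{i\phi\tau}$, for
$0\le\phi\le2\pi$. Let $S=O(1)$ be symmetric and traceless, and let
$m=2\lceil1/a\rceil$. The metric whose dual is $h^{-1}(e^{S/m}\cdot,\cdot)$ has
$G=e^{\hat S/m}$, and $(\tau G)^2=1$. On an interval of length $\pi/(2k)$ it
therefore gives $i\tau G$. Followed by $h$ on an interval of the same length, it
gives $-G$. Repeating this pair $m$ times we obtain $e^{\hat S}$.

It remains to write $e^A$ as a product of boundedly many factors of these two
kinds. At each point, the conjugates of the $\hat S$ by such products span an
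ideal, which is $\g_x$ by Lemma~\ref{lie}. By compactness there are finitely many
products $u_l$ and fields $S_l$ such that the $u_l\hat S_lu_l^{-1}$ span $\g$
everywhere. The map
\[
 (x,f)\longmapsto\log\prod_lu_l(x)\,e^{f_l\hat S_l(x)}\,u_l(x)^{-1}\in\g_x
\]
is then a fibrewise submersion at $f=0$. Restricted to the orthogonal complement
of the kernel of its fibre derivative, it is a diffeomorphism between
neighbourhoods of the zero sections. This gives the required product, with
functions $f_l=O(1)$, when $A$ is uniformly small. In general we apply this to a
fixed fraction of $A$ and repeat.
\end{proof}

We call this family of metrics a \emph{block} for $e^A$.

\subsection{Two constructions on the hypersurface}
The next lemma provides the amplification.

\begin{lem}\label{shear}
There is a random real section $N$ of $\g$, taking finitely many values, such that
$N^2=0$, $\E N=0$ and
\[
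 \E N^*N=c_1,\qquad \E N^*\Delta_0N=c_1\Delta_0+Z_1,\qquad \E N^*QN=c_2Q+Z_2 .
\]
Here $c_1>0$ and $c_2\ne0$ are constants, and $Z_1,Z_2$ are real symmetric
endomorphisms of $\Lambda^qT^*\Sigma$ with $\tr(*Z_1)=\tr(*Z_2)=0$.
\end{lem}

\begin{proof}
By Nash's theorem \cite{Nash}, $(\Sigma,h)$ embeds isometrically in a Euclidean
space. Let $v,v'$ be the restrictions of two independent standard Gaussian constant
$1$-forms, and put
\[
 v''=|v|^2v'-(v,v')\,v,\qquad N=v\wedge\iota_{v''}.
\]
As $v''\perp v$, we have $N^2=0$, and $N=\hat S$ for a traceless $S$. As $N$ is odd
in $v'$, we have $\E N=0$. The assertions involve only moments of degree at most
eight. So it is enough to prove them for the Gaussian measure, which can then be
replaced by a product of Gauss quadrature measures.

Let $P$ be $\Delta_0$ or $Q$. Then $P=-\sum p_{ij}\nabla^2_{ij}+W_P$, where $W_P$
is linear in the curvature and, in an orthonormal frame,
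\[
 p_{ij}=\delta_{ij}\qquad\text{resp.}\qquad
 p_{ij}=\delta_{ij}-e_i\wedge\iota_j-e_j\wedge\iota_i .
\]
At a given point, $v$ is the tangential part of a Gaussian vector, and $\nabla v$
is the contraction of its normal part with the second fundamental form
$\mathrm{II}$. So $(\nabla v,\nabla v')$ is centred and independent of $(v,v')$.
Hence $\E(\nabla_jN)^*p_{ij}N=0$, and
\begin{equation}\label{average}
 \E N^*PN=-\sum\nabla_j\,\E(N^*p_{ij}N)\,\nabla_i
 +\E\Bigl(\sum(\nabla_jN)^*p_{ij}\nabla_iN+N^*W_PN\Bigr).
\end{equation}

The law of $(v,v')$ at a point is $O(n)$-invariant and does not depend on the
point. By Schur's lemma, $\E N^*N$ is a constant $c_1>0$. For $P=Q$ and a unit
covector $\zeta$, put $p(\zeta)=\sum p_{ij}\zeta_i\zeta_j$. Its two eigenspaces are
inequivalent irreducible modules of $O(n-1)$, so
$\E N^*p(\zeta)N=c_2p(\zeta)+c_3$. Since $\sum_ip(e_i)=n-2q=0$, we have $c_3=0$.

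To see that $c_2\ne0$, we evaluate the invariant expression
$\sum_{i,j}\tr(p_{ij}N^*p_{ij}N)$ at $N=e_1\wedge\iota_2$. Only the basis vectors
$e_I$ with $2\in I$ and $1\notin I$ contribute. For each of them, the terms with
$i=j\le2$ give $-2$, those with $i=j\ge3$ give $n-2$, and those with distinct
$i,j\ge3$ give $2(q-1)^2$. The other terms vanish. The total is $2(q^2-q-1)\ne0$.

Formula \eqref{average} now gives the two identities, with real symmetric $Z_1$ and
$Z_2$. By the Gauss equation, each $Z_l$ is an $O(n)$-equivariant linear function
of the tensor $(\mathrm{II},\mathrm{II})\in S^2\otimes S^2$. So $\tr(*Z_l)$ is
given by a linear form on $S^2\otimes S^2$ which changes sign under reflections.
This space is spanned by tensors $\zeta^2\otimes\zeta'^2$, each of which is fixed
by a reflection if $n\ge3$. The linear form therefore vanishes. For $n=2$ the trace
vanishes because $*$ is antisymmetric.
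\end{proof}

Let $\mcH$ be the space of harmonic $q$-forms on $\hat\Sigma$, and $\Pi_\mcH$ the
orthogonal projection onto it. The neutrality of $\Sigma$ is used only in the
following lemma.

\begin{lem}\label{Z0}
There is a real symmetric endomorphism $Z_0$ of $\Lambda^qT^*\Sigma$,
anticommuting with $*$, such that $\Pi_\mcH Z_0$ is invertible on $\mcH$.
\end{lem}

\begin{proof}
The space $\mcH$ is the sum of its even and odd parts. They are exchanged by $\tau$
and orthogonal for $\ip{Z_0\cdot}{\cdot}$. So it is enough to make this form
non-degenerate on the real harmonic forms of $\Sigma$.

Choose $Z_0$ so that the rank of the form is maximal, and let $\alpha$ belong to
its kernel $\mathcal K$. Then $\ip{Z\alpha}{\alpha}=0$ for every symmetric $Z$
anticommuting with $*$; otherwise $Z_0+tZ$ would have larger rank for small $t\ne0$.
Take $Z=\alpha\otimes\alpha-*\alpha\otimes*\alpha$, which does not depend on a local
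orientation. By the equality case of the Cauchy-Schwarz inequality,
$*\alpha=\pm\alpha$ at each point. If $q$ is odd, this forces $\alpha=0$.

Let $q$ be even. A harmonic form on a connected manifold which vanishes on a
non-empty open set is zero \cite{AKS}. Applying this to $\alpha\pm*\alpha$, we see
that $\alpha$ is self-dual or anti-self-dual on each component of $\hat\Sigma$. If
$\hat\Sigma$ is connected, then $\alpha=0$, since $\alpha$ is even and $*\alpha$ is
odd. Otherwise $\Sigma$ is orientable with signature zero, and $Z_0$ pairs the
spaces of self-dual and of anti-self-dual harmonic forms, which have equal
dimension. Thus $\mathcal K=\mathcal K^+\oplus\mathcal K^-$ with
$\dim\mathcal K^+=\dim\mathcal K^-$. We have shown that
$\mathcal K=\mathcal K^+\cup\mathcal K^-$, so $\mathcal K=0$.
\end{proof}

\subsection{The averaged equation}
Let $\mu_-$ be a quarter of the least positive eigenvalue of $\Delta_0$ on
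$q$-forms of $\hat\Sigma$. We introduce three functions of $t\ge0$.
\begin{itemize}
\item $\mu=2kz$ for $t\le2\delta$, $\mu=\mu_-$ for $t\ge3\delta$, and $\log\mu$ is
affine in between.
\item $\omega=1$ for $t\le3\delta$, $\omega=0$ for $t\ge4\delta$, and $\omega$ is
affine in between.
\item $\eta$ is smooth, non-decreasing and independent of $k$, with $\eta=0$ for
$t\le4\delta$ and $\eta=\eta_1$ for $t\ge5\delta$. The small constant $\eta_1>0$
is fixed in Section~\ref{sub:harm}.
\end{itemize}
Put $\Lambda=2kz/\mu$, so that $1\le\Lambda\le Cz^{13}$. The limit operator is
\begin{equation}\label{H}
 H=z\Bigl(\omega+\vartheta+\eta Z_0-\frac{\Delta_0+aQ}{\mu}\Bigr),\qquad
 \vartheta=\frac{2k(\lambda-k)}{\mu}=O(z^{-1/2}).
\end{equation}
We write $O_\mu(c)$ for an operator $c(P_0+\mu^{-1}P_2+\mu^{-2}P_4)$, where $P_l$ is
a differential operator on $V$ of order at most $l$ with coefficients $O(1)$. On
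the spectral subspace $\Delta_0\le C\mu$ such an operator has norm $O(c)$.

\begin{prop}\label{model}
There is a smooth family of metrics $h_t$, equal to $h$ outside a compact subset of
${]}{-}\delta,8\delta[$, with $h_t-h=O(a)$ and $\partial_th_t=O(ak^5)$, which has
the following properties. An interval $[0,t_*]\supset[0,7\delta]$ is divided into
\emph{cycles} of length $z^{-3}(1+o(1))$. On it there is a continuous, piecewise
smooth field $U=O(\sqrt\Lambda)$, independent of $\lambda$, with $U^*\tau U=\tau$
and such that:
\begin{enumerate}
\item[(i)] the mean of $U^*U$ over each cycle is $\Lambda(1+o(1))$, in every
$C^l$-norm on $\Sigma$;
\item[(ii)] if $\psi$ solves \eqref{curl} with $\lambda\in I_k$, then
$\sigma=U^{-1}\psi$ solves
\[
 \sigma'=i\tau K\sigma,\qquad K=H+Y'+R,
\]
where $K=O_\mu(z)$, $Y=O_\mu(z^{-2})$ and $R=O_\mu(z^{-1})$ are symmetric operators
of order at most two, and $Y$ is continuous in $t$;
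\item[(iii)] for $t\le3\delta/2$ the metric is a warped product, and $U(t)$ has the
form $e^{i\phi(t)\tau}$ with $\phi(t)\in\R$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $T=z^{-3}$. A \emph{grating} with parameter $b=O(a)$ is the family
$h_t=(1+2b\cos2kt)^{-1}h$ on an interval whose length is a multiple of $2\pi/k$,
with $t$ counted from the left end point. On it $G=1$ on $q$-forms and
$G=1+2b\cos2kt$ on $(q+1)$-forms. Its propagator $e^{ikt\tau}$ returns to $1$. As
$2d_0^*d_0=\Delta_0+Q$ and $e^{-i\phi\tau}Qe^{i\phi\tau}=Qe^{2i\phi\tau}$,
\begin{equation}\label{grating}
 \text{the mean of }e^{-ikt\tau}d_0^*Gd_0\,e^{ikt\tau}\text{ over a grating is }
 \tfrac12(\Delta_0+bQ).
\end{equation}

\emph{Construction of a cycle.} Freeze $\mu,\Lambda,\omega,\eta$ at the starting
point of the cycle. Define $s\ge0$, $b_0$, $b_1$ and $Z$ by
\[
 \Lambda=1+\frac{c_1s^2}{2},\qquad b_1=\frac{c_1}{c_2}\,a,\qquad b_0=2a-b_1,
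\]
\[
 Z=z(\omega+\eta Z_0)+\frac{s^2}{4k}(Z_1+b_1Z_2)=O(z).
\]
Since $\tr(*Z)=0$, Lemma~\ref{lie} shows that $i\tau Z$ is a section of $\g$. Let
$N_l$ be the values of $N$ and $\pi_l$ their probabilities. The cycle consists of
the following pieces, the lengths of the gratings being rounded to multiples of
$2\pi/k$.
\begin{enumerate}
\item A grating with parameter $b_0$ and length $T/2$.
\item For each $l$ in turn: $\lceil s\rceil$ blocks for
$\exp(sN_l/\lceil s\rceil)$, a grating with parameter $b_1$ and length $\pi_lT/2$,
and $\lceil s\rceil$ blocks for $\exp(-sN_l/\lceil s\rceil)$.
\item A block for $e^{iT\tau Z}$.
\end{enumerate}
If the cycle starts before $2\delta$, then $s=0$ and $Z=z$. There are then no blocks
in (2), and for (3) we use the metric $h$ on an interval of length $zT/k$.

Let $U_1$ be the propagator of the cycle. Since $e^{s'N_l}=1+s'N_l$, we have
$U_1=O(\sqrt\Lambda)$. On the gratings $U_1=e^{ikt\tau}u$, with $u=1$ or
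$u=1+sN_l$. The final value of $U_1$ is $e^{iT\tau Z}$. The blocks have $O(k)$
pieces and total length $O(\sqrt\Lambda/(ak))=O(z^{-2}T)$. So the cycle has length
$T'=T(1+O(z^{-2}))$.

\emph{Smoothing.} Place cycles one after another, from $t=0$ until $7\delta$ is
passed. Extend by $h$, and convolve in $t$ with a non-negative mollifier of width
$k^{-5}$. This defines $h_t$, with the stated bounds. The change in $G_t$ has
integral $O(k^{-4})$ over a cycle, in each $C^l$-norm on $\Sigma$. As
$U_1^{-1}=\tau U_1^*\tau$ and $k\Lambda k^{-4}=O(k^{-1})$, Gronwall's lemma shows
that the new propagator of the cycle is $U_2=U_1(1+O(k^{-1}))$.

The final value of $U_2$ preserves $\tau$ and is close to $1$. It therefore equals
$e^{iT'\tau\wt Z}$ with a Hermitian $\wt Z=Z+O(z^{-1})$. Counting $t$ from the start
of the cycle, put
\[
 U=U_2\,e^{-it\tau\wt Z}=U_1\bigl(1+O(z^{-2})\bigr).
\]
Then $U=1$ at both ends of each cycle, so $U$ is continuous. Property (iii) holds
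by construction.

\emph{Averaging.} From \eqref{curl} and $U^{-1}\tau=\tau U^*$ we get
$\sigma'=i\tau K\sigma$ with
\[
 K=\wt Z+(\lambda-k)U^*GU-\lambda^{-1}U^*d_0^*Gd_0\,U=O_\mu(z).
\]
Up to an error $O_\mu(z^{-1})$, the mean of $K$ over a cycle can be computed with
$U_1$ and the unsmoothed metric, on the gratings alone, and with $k^{-1}$ in place
of $\lambda^{-1}$. By Lemma~\ref{shear}, the mean of $u^*u$ is
$1+c_1s^2/2=\Lambda$, which also proves (i). By \eqref{grating} and the same lemma,
the last term of $K$ contributes
\begin{multline*}
 -\frac1{4k}\Bigl(2\Delta_0+(b_0+b_1)Q
   +s^2\bigl(c_1\Delta_0+b_1c_2Q+Z_1+b_1Z_2\bigr)\Bigr)\\
 =-\frac z\mu(\Delta_0+aQ)-\frac{s^2}{4k}(Z_1+b_1Z_2).
\end{multline*}
Since $(\lambda-k)\Lambda=z\vartheta$, the mean of $K$ is the frozen value of $H$,
up to $O_\mu(z^{-1})$. On a cycle, $H$ varies by $O_\mu(zT\log k)$, which is
$O_\mu(z^{-1})$. Let $R$ be the mean of $K-H$ over the cycle, and let $Y$ be the
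primitive of $K-H-R$ which vanishes at its two ends. This proves (ii).
\end{proof}

We now define $g_k$ on $\mcC$ as $dt^2+\rho^2h$ for $t\le-\delta$, and as
$dt^2+h_t$ for $t\ge-\delta$. Then $g_k-g=O(k^{5\gamma-\eps})$ in $C^\gamma$, which
tends to zero for $\gamma<\eps/5=\gamma_n$.

\section{Asymptotic estimates in the middle degree}\label{sec:mid}

\begin{prop}\label{mid}
For admissible families of $q$-forms, $\sum_j|J(\varphi_j)|\le Ck^{-1}z^{-3/4}$. In
particular \eqref{aim} holds.
\end{prop}

The proof takes up this section. Under the limit equation $\sigma'=i\tau H\sigma$,
a transversal eigenform with eigenvalue $\nu>0$ is reflected where $\mu(t)$ passes
through $\nu$, and the harmonic forms are reflected on $[5\delta,7\delta]$. We must
show that the errors $Y$ and $R$, which mix the eigenforms, let little current
through.

\subsection{Study of a family of eigenforms}
Write $\sigma=(\sigma_j)$ with $\sigma_j=U^{-1}\psi_j$. Operators depending on
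$\lambda$ act on $\sigma_j$ with $\lambda=\lambda_j$. Put
\[
 \|\sigma\|_m^2=\sum_j|(1+\Delta_0)^{m/2}\sigma_j|^2,\qquad r=16n .
\]
Let $(e_i)$ be an orthonormal basis of eigenforms of $\Delta_0$ in
$L^2(\Sigma,V)$, with eigenvalues $\nu_i$. By Weyl's law,
$\sum_i(1+\nu_i)^{-n}<\infty$.

\begin{lem}\label{apriori}
We have $\|\sigma(t)\|_{-r}^2\le C\mu(t)/k$ on $[0,t_*]$.
\end{lem}

\begin{proof}
Let $\ell_i=c\,z^{-1}(1+\nu_i)^{-n}$, with a small constant $c>0$. Fix $t$ and $i$.
We choose an interval $\mathcal I\ni t$ in $[0,t_*]$, of length between $\ell_i$
and $3\ell_i$, and a test function $f$ on $\mathcal I$. Note that $\mu$ and
$\Lambda$ vary on $\mathcal I$ only by a factor $1+o(1)$.

If $\ell_i\ge z^{-3}$, take for $\mathcal I$ a union of cycles, and put
$f=U(\int_{\mathcal I}U^*U)^{-1}e_i$. By Proposition~\ref{model}(i),
$\int|f|^2\le C/(\Lambda\ell_i)$. If $\ell_i<z^{-3}$, put
$f=|\mathcal I|^{-1}(U^*)^{-1}e_i$. Then $\int|f|^2\le C\Lambda/\ell_i$. In this
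case $(1+\nu_i)^n>cz^2$, so that $\Lambda\le C_c(1+\nu_i)^{7n}$. In both cases
\[
 \int_{\mathcal I}U^*f\,dt=e_i,\qquad
 \int_{\mathcal I}|f|^2dt\le C_c(1+\nu_i)^{15n}\,\frac{\mu(t)}k,
\]
and the $H^{r+2}$-norm of $U^*f$ is at most $C|\mathcal I|^{-1}(1+\nu_i)^{r/2+1}$.
Now write
\[
 \ip{\sigma_j(t)}{e_i}=\int_{\mathcal I}\ip{\psi_j}{f}\,dt'
 +\int_{\mathcal I}\ip{\sigma_j(t)-\sigma_j(t')}{U^*f}\,dt' .
\]
Use \eqref{bessel} for the first term, and $\|\sigma'\|_{-r-2}\le Cz\|\sigma\|_{-r}$
for the second. This gives
\[
 (1+\nu_i)^{-r}\sum_j|\ip{\sigma_j(t)}{e_i}|^2\le
 C_c(1+\nu_i)^{-n}\frac{\mu(t)}k
 +Cc^2(1+\nu_i)^{2-2n}\sup_{\mathcal I}\|\sigma\|_{-r}^2,
\]
with $C$ independent of $c$. As $n\ge2$, we can sum over $i$. The finite number
$S=\sup_t\mu^{-1}\|\sigma\|_{-r}^2$ thus satisfies $S\le C_c/k+Cc^2S$, and we
choose $c$ small.
\end{proof}

We remove the oscillating term $Y'$ by putting $\wt\sigma=(1-i\tau Y)\sigma$. Then
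\begin{equation}\label{normal}
 \wt\sigma'=i\tau H\wt\sigma+E\sigma,\qquad
 E=i\tau R+\tau Y\tau K-\tau H\tau Y=O_\mu(z^{-1}).
\end{equation}

\subsection{Non-harmonic terms}
From now on we put
\[
 b=a^2,\qquad \mathsf D=b^{-101n}.
\]
By the choice of $\eps$,
\begin{equation}\label{loss}
 b^{-2}\mathsf D^2=k^{(404n+4)\eps}\le z^{1/4}.
\end{equation}

\begin{lem}\label{sep}
Let $\Pi,\Pi'$ be the spectral projections of $\Delta_0$ for two sets such that
\[
 |\nu-\nu'|\ge\tfrac b2\max(\nu,\nu')\qquad\text{and}\qquad\max(\nu,\nu')\ge\mu/2
\]
whenever $\nu$ lies in the first set and $\nu'$ in the second. If $P=O_\mu(1)$, then
$\Pi P\Pi'\colon H^{-r}\to H^{r+2}$ has norm at most $C\mathsf D\mu^{-2r}$.
\end{lem}

\begin{proof}
Let $m=101n$. As $\Delta_0$ has a scalar principal symbol, the $m$-fold commutator
of $P$ with $\Delta_0$ has order at most $m+4$. For $\nu_i,\nu_l$ in the two sets we
therefore have
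\[
 |\ip{Pe_l}{e_i}|\le C|\nu_i-\nu_l|^{-m}\max(\nu_i,\nu_l)^{m/2+2}
 \le C\mathsf D\max(\nu_i,\nu_l)^{2-m/2}.
\]
The square of the Hilbert-Schmidt norm from $H^{-r}$ to $H^{r+2}$ is thus at most
\[
 C\mathsf D^2\mu^{-4r}\sum\max(\nu_i,\nu_l)^{6r+6-m}.
\]
The sum is bounded, since $6r+6-m\le-2n$.
\end{proof}

For an integer $l\ge1$, let $\Pi^l(t)$ be the spectral projection of $\Delta_0$ for
the set $|\log(\nu/\mu(t))|\le lb$.

\begin{lem}\label{barrier}
We have $\|\Pi^2(t)\sigma(t)\|_0\le C\mathsf Dz^{-1}k^{-1/2}\mu(t)^{-r}$ for
$t\in[\delta,4\delta]$.
\end{lem}

\begin{proof}
Put $\ell=a^3$ and
\[
 m_l=\sup\{\mu(t)^r\|\Pi^l(t)\sigma(t)\|_0\,;\ \delta-l\ell\le t\le4\delta\},
 \qquad l\le100r .
\]
Lemma~\ref{apriori} gives $m_l\le Ck^{4r}$. We will show that
\begin{equation}\label{iterate}
 m_l\le Cz^{-1}(m_{l+2}+\mathsf Dk^{-1/2}).
\end{equation}
The lemma follows on applying this $49r$ times.

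Let $t_0$ be a point in the range defining $m_l$, with $\Pi^l(t_0)\ne0$. Then
$\mu(t_0)\ge2\mu_-$. For $|t-t_0|\le\ell$ we have $|\log(\mu(t)/\mu(t_0))|\le b$.
Hence $t<3\delta$, $\omega=1$ and $\eta=0$. Moreover, Lemma~\ref{sep} applies to
$\Pi^l(t_0)$ and $1-\Pi^{l+2}(t)$. With Lemma~\ref{apriori} we obtain, for
$P=O_\mu(1)$,
\begin{equation}\label{force}
 \mu(t_0)^r\|\Pi^l(t_0)P\sigma(t)\|_0\le C(m_{l+2}+\mathsf Dk^{-1/2}).
\end{equation}

On this interval $\tau H$ commutes with $\Pi^l(t_0)$. On the range of this
projection, \eqref{H} gives
\[
 i\tau H=-iaz\,\tau Q\Delta_0^{-1}+O\bigl(z(b+z^{-1/2})\bigr).
\]
The first term is self-adjoint with square $(az)^2$, and the second is $o(az)$. We
apply Lemma~\ref{hyp} to $x=\Pi^l(t_0)\wt\sigma$ with $\Gamma=az$, bounding the term
$E\sigma$ of \eqref{normal} by \eqref{force}. Here $\Gamma\ell=a^4z$ is a positive
power of $k$, and $\sup\|x\|_0$ is polynomially bounded. So
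$\mu(t_0)^r\|x(t_0)\|_0$ is bounded by the right-hand side of \eqref{iterate}. By
\eqref{force}, the same bound holds for the difference
$\Pi^l(t_0)(\sigma-\wt\sigma)=i\Pi^l(t_0)\tau Y\sigma$. This proves
\eqref{iterate}.
\end{proof}

We now follow the current through the mirror. Let $\chi(t)$ be a continuous,
piecewise $C^1$ family of operators, and put
\[
 \Phi_j(t)=\ip{\tau\bigl(\chi-i[\chi,\tau Y]\bigr)\sigma_j}{\sigma_j}.
\]
Since $K$ is symmetric, Proposition~\ref{model}(ii) gives
$\Phi_j'=\ip{\tau\mathcal E\sigma_j}{\sigma_j}$, where
\begin{equation}\label{transport}
 \mathcal E=\bigl(\chi'+i[\chi,\tau H]\bigr)-i[\chi',\tau Y]+i[\chi,\tau R]
 +\bigl[[\chi,\tau Y],\tau K\bigr].
\end{equation}

Fix a smooth real function $\chi_0$ equal to $1$ on ${]}{-}\infty,-1]$ and to $0$ on
$[1,\infty[$. For $t\in[\delta,4\delta]$ we take
\[
 \chi(t)=\chi_0\bigl(b^{-1}\log(\Delta_0/\mu(t))\bigr),
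\]
with $\chi=1$ on $\mcH$. This operator commutes with $\tau$ and $H$, and equals
$\Pi_\mcH$ for $t\ge3\delta$. Its derivative satisfies $\chi'=\chi'\,\Pi^1$ and has
norm $O(b^{-1}\log k)=O(b^{-2})$.

\begin{lem}\label{nonharm}
We have $\sum_j|4J(\varphi_j)-\Phi_j(4\delta)|\le Ck^{-1}z^{-3/4}$.
\end{lem}

\begin{proof}
Let $P=O_\mu(1)$ have order at most two. Split
$\sigma=\sigma_-+\Pi^2\sigma+\sigma_+$, where $\sigma_-$ and $\sigma_+$ lie
spectrally below and above $\Pi^2$. Then $[\chi,P]\sigma_-=-(1-\chi)P\sigma_-$ and
$[\chi,P]\sigma_+=\chi P\sigma_+$. We estimate these two terms by Lemmas~\ref{sep}
and~\ref{apriori}. For the middle part we use Lemma~\ref{barrier} and
$\|\Pi^2\sigma\|_{r+4}\le C\mu^{r/2+2}\|\Pi^2\sigma\|_0$. The operator $\chi'$ is
treated in the same way. We obtain
\[
 \|[\chi,P]\sigma\|_{r+2}+b^2\|[\chi',P]\sigma\|_{r+2}
 \le C\mathsf D\,(k\mu)^{-1/2}.
\]
On the other hand,
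\[
 \|\sigma\|_{-r}+z^{-1}\|K\sigma\|_{-r-2}\le C(\mu/k)^{1/2}.
\]
We pair these two estimates, using the Cauchy-Schwarz inequality in $j$ and
$[\chi,P]^*=-[\chi,P^*]$. The last three terms of \eqref{transport} then contribute
at most $Cb^{-2}\mathsf Dz^{-1}k^{-1}$ to $\sum_j|\Phi_j'|$. The first term is
$\chi'$, which contributes at most $Cb^{-2}\mathsf D^2z^{-2}k^{-1}$ by
Lemma~\ref{barrier}. The same pairing bounds the term $[\chi,\tau Y]$ in
$\Phi_j(\delta)$. By \eqref{loss},
\[
 \sum_j\bigl|\Phi_j(4\delta)-\ip{\tau\chi\sigma_j}{\sigma_j}(\delta)\bigr|
 \le Ck^{-1}z^{-3/4}.
\]

At $t=\delta$, Proposition~\ref{model}(iii) and \eqref{curl} give
\[
 4J(\varphi_j)-\ip{\tau\chi\sigma_j}{\sigma_j}=\ip{\tau(1-\chi)\psi_j}{\psi_j}.
\]
The right-hand side is a combination, with bounded coefficients, of the currents
$\operatorname{Re}(iu\bar v)$ of the transversal eigenforms with
$\nu\ge kz\ge k^{1+3\eps}$. These currents are constant on $[-8\delta,\delta]$,
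where the metric is a warped product. By Lemma~\ref{bragg} their total contribution
is $O(k^{-\infty})$.
\end{proof}

\subsection{Harmonic terms}\label{sub:harm}

\begin{lem}\label{harm}
If $\eta_1$ is small enough, then $\sum_j|\Phi_j(4\delta)|\le Ck^{-1}z^{-1}$.
\end{lem}

\begin{proof}
For $t\ge4\delta$ we have $\mu=\mu_-$, so $\|\sigma\|_{-r}\le Ck^{-1/2}$. Moreover
$\tau H=zA$ with
\[
 A=A_0+\tau(\vartheta+\eta Z_0),\qquad A_0=-\mu_-^{-1}\tau(\Delta_0+aQ).
\]
We have $A_0^2=(1-a^2)\mu_-^{-2}\Delta_0^2$ and
$(\zeta-A_0)^{-1}=(\zeta+A_0)(\zeta^2-A_0^2)^{-1}$. For $|\zeta|=1$, this resolvent
is therefore uniformly bounded from $H^m$ to $H^{m+2}$. If $\eta_1$ is small, a
Neumann series gives the same for $\mathsf R_\zeta=(\zeta-A)^{-1}$ and
$|m|\le r+4$. Put
\[
 \Theta=\frac1{2\pi i}\oint_{|\zeta|=1}\mathsf R_\zeta\,d\zeta,\qquad
 \Xi=\frac1{2\pi i}\oint_{|\zeta|=1}
 \mathsf R_\zeta[\Theta',\Theta]\mathsf R_\zeta\,d\zeta .
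\]
The projection $\Theta$ gains two derivatives and is equal to all its powers. It is
thus uniformly bounded from $H^{-r-4}$ to $H^{r+4}$. Differentiating
$\Theta=\Theta^2$, we get the same bound for $\Theta'$ and $\Theta''$, and then for
$\Xi$ and $\Xi'$. As in the proof of the adiabatic theorem \cite{ASY},
\[
 [\Xi,A]=\bigl[[\Theta',\Theta],\Theta\bigr]=\Theta'.
\]

We continue $\chi$ to $[4\delta,6\delta]$ by $\chi=\Theta+iz^{-1}\Xi$. At $4\delta$
this equals $\Pi_\mcH$, as before. Moreover $\chi'+i[\chi,\tau H]=iz^{-1}\Xi'$.
Every term of \eqref{transport} is now $O(z^{-1})$ from $H^{-r}$ to $H^r$, so
\[
 \sum_j|\Phi_j(4\delta)-\Phi_j(6\delta)|\le Ck^{-1}z^{-1}.
\]

On $[5\delta,7\delta]$ the operators $A$ and $\Theta$ are constant, and $\Xi=0$. Put
$y=\Theta\wt\sigma$ and $x=\Pi_\mcH y$. The operator $\Theta-\Pi_\mcH$ has norm
$O(\eta_1)$ on $L^2$, so $\|y-x\|_0\le C\eta_1\|x\|_0$. Since $\Pi_\mcH A_0=0$,
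equation \eqref{normal} gives
\[
 \|x'-iz\eta_1\tau\Pi_\mcH Z_0x\|_0
 \le Cz(\eta_1^2+z^{-1/2})\|x\|_0+Cz^{-1}k^{-1/2}.
\]
By Lemma~\ref{Z0}, the operator $i\tau\Pi_\mcH Z_0$ is self-adjoint and invertible
on $\mcH$. If $\eta_1$ is fixed small enough, Lemma~\ref{hyp} applies with $\Gamma$
a constant multiple of $z$ and $\ell=\delta$. It yields
$\|x(6\delta)\|_0\le Cz^{-2}k^{-1/2}$. The same bound follows for $y$, and then for
$\|\Theta\sigma\|_r$. Hence $\sum_j|\Phi_j(6\delta)|\le Ck^{-1}z^{-2}$.
\end{proof}

Lemmas~\ref{nonharm} and~\ref{harm} prove Proposition~\ref{mid}.

\section{Covering manifolds}\label{sec:cov}

Choose a smooth function $f(t)$ with compact support in ${]}{-}8\delta,8\delta[$
and integral $1$. On $M$ put $d_\theta=d+i\theta f\,dt\,\wedge$. By Floquet theory
(see \cite[XIII.16]{RS} and \cite[Section~6]{ACP}), the positive spectrum of $L_p$
on $(X,g_k)$ consists of the positive eigenvalues of the operators
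$d_\theta^*d_\theta$ on $p$-forms of $(M,g_k)$, for $\theta\in[0,2\pi]$.

\subsection*{Proof of Theorem~\ref{thmD}}
We first count eigenvalues. The positive eigenvalues of $d_\theta^*d_\theta$ are
given by the min-max principle on forms modulo $d_\theta$-closed forms, a space
which does not depend on the metric. As observed by J.~Dodziuk \cite{Dod}, they
therefore change by a bounded factor when the metric does. Comparing $g_k$ with $g$
and using Weyl's law for $g$, we see that at most $C_0k^{n+1}$ eigenvalues
$\lambda_j(\theta)^2$ have $\lambda_j(\theta)\in I_k$, uniformly in $\theta$.

Locally in $\theta$, these eigenvalues belong to the restriction of
$d_\theta^*d_\theta$ to a finite-dimensional spectral subspace of
$(d_\theta+d_\theta^*)^2$, which depends analytically on $\theta$. By Rellich's
theorem they lie on finitely many analytic branches, with analytic orthonormal
eigenforms $\varphi_j$. The forms $\lambda_j^{-1}d_\theta\varphi_j$ are orthonormal
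too. Restricted to $\mcC$ and multiplied by $\exp(i\theta\int^tf)$, the $\varphi_j$
thus form an admissible family. The Feynman-Hellmann formula reads
\[
 2\lambda_j\frac{d\lambda_j}{d\theta}
 =2\operatorname{Re}\,(if\,dt\wedge\varphi_j,d_\theta\varphi_j)_{L^2(M,g_k)}
 =2\lambda_jJ(\varphi_j).
\]
Consequently
\[
 \bigl|\{\lambda\in I_k\,;\ \lambda^2\in\spec L_p\}\bigr|
 \le\int_0^{2\pi}\sum_{\lambda_j(\theta)\in I_k}|J(\varphi_j)|\,d\theta .
\]

The operator $\Delta'$, which is $\Delta$ when $n$ is odd, involves only the $L_p$
with $p\ne n/2$. For it we use the metric of Section~\ref{sec:geo}, with
$\gamma<\eps<1/2$, and Corollary~\ref{nonmid}. If $n$ is even and $\Sigma$ is
neutral, we use the metric of Section~\ref{sec:limit}. Corollary~\ref{nonmid} and
Proposition~\ref{mid} then show that the right-hand side is $o(|I_k|)$ for every
$p$. \qed

\subsection*{Proof of Theorem~\ref{thmB}}
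Let $\mathcal O_E$ be the set of $g\in\mcM^\gamma$ with
$\spec\Delta_g\not\supset[E,\infty[$. It is open by \eqref{open}. If $\Sigma$ is
neutral, it is dense by Lemma~\ref{adapt} and Theorem~\ref{thmD}. By Baire's
theorem, $\bigcap_{E=1}^\infty\mathcal O_E$ is then dense. For a metric in this
intersection, the spectrum and its complement are both unbounded above, so there
are infinitely many gaps. The set of all metrics with infinitely many gaps is a
$G_\delta$-set by \eqref{open}. This proves (c) when $\Sigma$ is neutral. The same
argument proves the assertion about $\Delta'$.

To finish the proof that (a) implies (c), suppose that $M$ is non-orientable and
$\Sigma$ is not neutral. If $M\setminus\Sigma$ were orientable, then $M$ cut along
$\Sigma$ would be an oriented manifold bounded by two copies of $\Sigma$ with the
same orientation, and the signature would vanish. So $M\setminus\Sigma$ contains an
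orientation-reversing embedded circle. Join $\Sigma$ by a tube to the boundary of a
tubular neighbourhood of this circle. The new hypersurface is connected and
two-sided, and it defines the same covering. It is non-orientable, hence neutral,
and the previous case applies.

Clearly (c) implies (b). If (b) holds, then by \eqref{open} it holds for a smooth
metric, and Theorem~\ref{thmA} gives (a). \qed

\subsection*{Proof of Theorem~\ref{thmC}}
Choose parallel copies $\Sigma_1,\Sigma_2,\dots$ of $\Sigma$, with disjoint
neighbourhoods $\mcU_m\subset\mcU$ which accumulate only on $\Sigma$. Let
$\mathcal B_0\subset\mcM^\gamma$ be an arbitrarily small closed ball centred at
$g^0=g$. We apply Lemma~\ref{adapt} and Theorem~\ref{thmD} successively to the
$\Sigma_m$. This gives smooth metrics $g^m$, equal to $g^{m-1}$ outside $\mcU_m$,
and closed balls $\mathcal B_m\subset\mathcal B_{m-1}\cap\mathcal O_m$ centred at
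$g^m$, with positive radii tending to zero.

The limit of the $g^m$ lies in $\mathcal B_0$ and in every $\mathcal O_m$, so it has
infinitely many gaps. It equals $g$ outside $\mcU$ and is smooth on
$M\setminus\Sigma$. By \eqref{open}, the smooth metric $g^m$ has at least $N$ gaps
once $m$ is large. The argument for $\Delta'$ is the same. \qed

\end{document}
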